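\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[totalwidth=410pt,totalheight=620pt]{geometry}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\z}{\mathfrak z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\D}{\mathcal D}
\newcommand{\Reg}{\F[U(\g)]_r}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\newcommand{\Proof}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\begin{document}
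\title{Integrating infinite-dimensional Lie algebras to ind-groups:\\ Lie's second and third theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $\g$ be a Lie algebra of any dimension over a field of characteristic zero. Suppose that $\g$ is generated by elements which are ad-locally nilpotent, or ad-diagonalizable with integer eigenvalues. We show that the regular linear functions on $U(\g)$ form the coordinate ring of a connected affine ind-group $G$, a union of finite-dimensional varieties. The rational $G$-modules are exactly the integrable $\g$-modules. The Lie algebra of $G$ is $\g/\z$ for a central ideal $\z$, which vanishes if $\g$ has a faithful integrable module. A homomorphism from $\g$ to the Lie algebra of an ind-affine group integrates to $G$ as soon as it integrates on the generators. Over $\C$, for countably many locally nilpotent generators, $G$ is simply connected.

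We characterize the Lie algebras of affine ind-groups over algebraically closed fields. They include all simple Lie algebras generated by ad-locally finite elements. We also show that Kac's conjecture on differentiable modules, which uses the abstract group in place of the ind-group, is false.
\end{abstract}

\section*{Introduction}
By Lie's third theorem a finite-dimensional Lie algebra belongs to a simply connected Lie group. By his second theorem its homomorphisms and representations come from this group. For an algebraic theory in infinite dimensions the natural groups are the affine ind-groups of I. R. Shafarevich \cite{Sh}. The natural Lie algebras are those generated by ad-locally finite elements, which V. G. Kac calls integrable. In \cite{K} he attached an abstract group to each of them. C. Mokler \cite{M1}, \cite{M2} embedded groups of this kind in a Tannaka monoid $M$ and proved $\g\subseteq\Lie(M)$. He proposed this as a step towards a general algebraic geometric theory of integration, whose absence he points out in the introduction of \cite{M1}. These constructions do not provide an ind-group with Lie algebra $\g$.

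For Kac-Moody algebras such an ind-group is known, see \cite{KP}, \cite{Ma}, and Chapter 7 of \cite{Ku}. Its construction uses highest weight modules and the Bruhat decomposition. The general results start from a group which is already given. J.-P. Furter and H. Kraft showed that a homomorphism of connected ind-groups is determined by its differential, but that a proper closed subgroup can have the full Lie algebra (\cite{FK}, Proposition 7.4.7 and Theorem 17.3.1). H. Kraft and M. Zaidenberg \cite{KZ}, extending work of A. Cohen and J. Draisma \cite{CD}, integrated the Lie algebra generated by a family of algebraic subgroups of an ind-group when it is finite-dimensional. Recently A. Perepechko and M. Zaidenberg \cite{PZ} used logarithmic derivatives of curves to transfer solvability and nilpotence between a connected ind-group and its Lie algebra.

In this paper we prove Lie's second and third theorems for affine ind-groups. No grading, root system, or bound on the dimension is assumed.

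In Section \ref{univ} we start with a Lie algebra $\g$ and a generating set $E$ of one-parameter elements, or more generally of algebraic paths. From the regular linear functions on $U(\g)$, introduced in \cite{M2}, we build a group ind-scheme $G$. It is universal for the homomorphisms of $\g$ which integrate on $E$, and its representations are the integrable $\g$-modules. This step is formal. It follows the finite-dimensional construction by representative functions, compare \cite{Ho}. For free Lie algebras the corresponding functions were studied by Y. Billig and A. Pianzola \cite{BiPi}.

Section \ref{main} contains the main result, Theorem \ref{Lie3}. If the adjoint module is integrable, then $G$ is a union of finite-dimensional affine varieties, and $\Lie(G)=\g/\z$. Here $\z$ is the central ideal on which all regular linear functions vanish. There are two difficulties. The coordinate rings of the pieces of $G$ are given as subalgebras of affine algebras, and we have to show that they are finitely generated. Moreover, these pieces are singular, and their tangent spaces could contain new directions. We settle the first point by showing that an arc with regular logarithmic derivative has no pole. We settle the second by working in the formal group. As a consequence, over an algebraically closed field every simple Lie algebra which is integrable in the sense of Kac is the Lie algebra of an ind-group.

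In Section \ref{cover} we identify $G$, over $\C$ and for countably many locally nilpotent generators, as a universal covering group. This gives Lie's second theorem in its classical form, Corollary \ref{Lie2}.

In Section \ref{ex} we compare $G$ with the Tannaka monoid and treat examples. The ideal $\z$ can be non-zero, and the Lie algebra of the Tannaka monoid can be larger than $\g$. We show that the wild automorphisms of affine three-space found in \cite{EP} act on every integrable module of divergence-free vector fields. Finally we disprove the conjecture of \cite{K}, \S1.5, a variant of which is Assumption RR2 of \cite{M2}.

We do not determine the whole Tannaka monoid in general. It would also be desirable to describe $\z$ by periods of $2$-cocycles.

\tableofcontents

\section{Preliminaries}
Throughout, $\F$ is a field of characteristic zero.

An {\it ind-affine group} $H$ is a group valued functor on commutative $\F$-algebras which is the union of a directed system of affine schemes $H_i$ and closed immersions. We require that the restriction maps from $\F[H]:=\varprojlim\F[H_i]$ to $\F[H_i]$ are surjective. This is automatic for a countable system. We call $H$ an {\it ind-group} if the $H_i$ can be chosen reduced and of finite type. For algebraically closed $\F$ and countable systems these are the affine ind-groups of \cite{Sh}, \cite{Ku}, \cite{FK}.

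For every linear space $V$ the functor $GL(V):B\mapsto {\rm Aut}_B(B\otimes V)$ is an ind-affine group. To see this fix a base of $V$, and choose a finite-dimensional subspace $W_b$ for each base vector $b$. The conditions $g^{\pm1}b\in B\otimes W_b$ define an affine scheme, whose coordinate ring is generated by the matrix coefficients of $g$ and $g^{-1}$. These schemes exhaust $GL(V)$. A {\it rational $H$-module} is given by a homomorphism $H\to GL(V)$.

For a linear space $N$ let $\D_H(N)$ be the space of linear maps $\F[H]\to N$ which factor through some $\F[H_i]$. The multiplication maps $H_i\times H_j\to H_k$ define a convolution product
\[
\D_H(N)\otimes\D_H(N')\to\D_H(N\otimes N').
\]
For a commutative algebra $B$ this makes $\D_H(B)$ an associative algebra, and $H(B)$ is a subgroup of its unit group. We write $\D_H:=\D_H(\F)$. The Lie algebra $\Lie(H)\subseteq\D_H$ consists of the derivations at $1$, with the commutator as bracket. We have $\Lie(GL(V))=\End(V)$.

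One computes in $\D_H(B)$ as with matrices. Derivations of $B$ act by composition and satisfy the Leibniz rule. Taking coefficients gives an injective homomorphism of algebras $\D_H(B[[t]])\to\D_H(B)[[t]]$, which we call {\it expansion}. The same holds for several variables.

For $\gamma\in H(B)$ set
\[
A(\gamma):=\gamma(\F[H])\subseteq B,\qquad
\delta\gamma:=\gamma^{-1}d\gamma\in\D_H(\Omega_B),
\]
where $\Omega_B$ is the module of K\"ahler differentials over $\F$. Then $\Spec A(\gamma)$ is a closed subscheme of $H$, and $\gamma\in H(A(\gamma))$. The logarithmic derivative $\delta$ satisfies
\begin{equation}\label{rules}
\delta(\alpha\beta)=\beta^{-1}(\delta\alpha)\beta+\delta\beta,
\qquad \delta(\alpha^{-1})=-\alpha(\delta\alpha)\alpha^{-1}.
\end{equation}
Since $\gamma+d\gamma$ is a point of $H$ over the square zero extension $B\oplus\Omega_B$, the map $\delta\gamma$ is a derivation at $1$. So is $\gamma x\gamma^{-1}$ for $x\in\Lie(H)$. If $H$ is an ind-group, the spaces $T_1H_i$ are finite-dimensional, and therefore
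\begin{equation}\label{finrank}
\delta\gamma\in\Omega_B\otimes\Lie(H),\qquad
\gamma x\gamma^{-1}\in B\otimes\Lie(H).
\end{equation}

For an ind-group $H$, the elements of $\D_H$ which kill a power of the ideal of $1$ in some $\F[H_i]$ form an irreducible cocommutative Hopf algebra. In characteristic zero such a Hopf algebra is the enveloping algebra of its primitive elements (Cartier, Kostant; see \cite{Sw}, Theorem 13.0.1). Hence
\begin{equation}\label{cartier}
U(\Lie(H))\to\D_H\quad\mbox{is injective.}
\end{equation}

\section{Regular linear functions and the universal group}\label{univ}
Let $\g$ be a Lie algebra over $\F$.

\begin{Definition}
A path $e$ in $\g$ consists of a smooth connected affine curve $Y_e=\Spec R_e$, a point $o_e\in Y_e(\F)$, and a form $\omega_e\in\Omega_{R_e}\otimes\g$. Its coefficient space is the smallest subspace $W\subseteq\g$ with $\omega_e\in\Omega_{R_e}\otimes W$. A set of paths generates $\g$ if their coefficient spaces generate $\g$.
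\end{Definition}

Fix a set $E$ of paths which generates $\g$. For $e\in E$ choose a formal parameter $t$ at $o_e$. It gives an embedding $R_e\subseteq\F[[t]]$. Let $u_e\in U(\g)[[t]]$ be the unique solution of
\[
du_e=u_e\,\omega_e,\qquad u_e(0)=1.
\]
By uniqueness $\Delta(u_e)=u_e\otimes u_e$, that is, $u_e$ is group-like.

\begin{Definition}
A $\g$-module $V$ is integrable if $u_e^{\pm1}v\in R_e\otimes V$ for all $e\in E$ and $v\in V$.

Let $H$ be an ind-affine group. A homomorphism $\phi:\g\to\Lie(H)$ is integrable if for every $e\in E$ there is a morphism $\gamma_e^\phi:Y_e\to H$ with $\gamma_e^\phi(o_e)=1$ and $\delta\gamma_e^\phi=\phi(\omega_e)$.
\end{Definition}

Extend $\phi$ to a homomorphism $U(\g)\to\D_H$. The two conditions on $\gamma_e^\phi$ say that its expansion is $\phi(u_e)$. In particular $\gamma_e^\phi$ is unique, and a module $V$ is integrable if and only if $\g\to\Lie(GL(V))$ is integrable.

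\medskip\noindent
{\bf One-parameter elements:} The principal case is that of \cite{M2}, Section 3, where $\g$ is generated by two subsets $E_{ln}$ and $E_d$. We regard $e\in E_{ln}$ as the path $(\Ga,0,e\,dt)$ and $e\in E_d$ as the path $(\Gm,1,e\,dt/t)$. A module is then integrable if and only if the elements of $E_{ln}$ act locally nilpotently and those of $E_d$ act diagonalizably with integer eigenvalues. General paths cause no extra work, and we need them in Subsection \ref{which}.

\medskip
A {\it word} is a finite sequence $w=(e_1^{\epsilon_1},\ldots,e_p^{\epsilon_p})$ with $e_j\in E$ and $\epsilon_j=\pm1$. Set
\begin{align*}
R_w&:=R_{e_1}\otimes\cdots\otimes R_{e_p}\subseteq\F[[t_1,\ldots,t_p]],\\
u_w&:=u_{e_1}(t_1)^{\epsilon_1}\cdots u_{e_p}(t_p)^{\epsilon_p}\in U(\g)[[t_1,\ldots,t_p]].
\end{align*}
The algebra $R_w$ is a finitely generated domain. Write $w\leq w'$ if $w$ arises from $w'$ by deleting letters. Then $u_w$ arises from $u_{w'}$ by setting variables equal to zero. So the spaces $U_w$ spanned by the coefficients of $u_w$ form a directed system. Their union is a subalgebra which contains the coefficients of all $\omega_e=u_e^{-1}du_e$. Therefore it is $U(\g)$.

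\begin{Definition}
A linear function $h\in U(\g)^*$ is regular if $h(u_w)\in R_w$ for every word $w$. We denote the space of these functions by $\Reg$, and set
\[
\z:=\{\,x\in\g\mid h(x)=0\mbox{ for all }h\in\Reg\,\}.
\]
\end{Definition}

For $E=E_{ln}$ regularity means that, for all $e_1,\ldots,e_p\in E$, only finitely many of the numbers $h(e_1^{k_1}\cdots e_p^{k_p})$ are non-zero. This is the algebra of \cite{M2}, Proposition 2.12. For elements of $E_d$ we allow all integer exponents, whereas \cite{M2} allows those which occur in a chosen category of modules.

Since $u_w$ is group-like, $h\mapsto h(u_w)$ is a homomorphism of algebras. Thus $\Reg$ is a subalgebra of $U(\g)^*$. Let $A_w\subseteq R_w$ be its image. For $w\leq w'$ we have a surjection $A_{w'}\to A_w$. Define
\[
X_w:=\Spec A_w,\qquad G=G(\g,E):=\varinjlim X_w.
\]
Let $\gamma_w\in G(R_w)$ be the point $h\mapsto h(u_w)$.

\begin{Theorem}\label{universal}
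(a) $G$ is an ind-affine group with $\F[G]=\Reg$. The formula $\iota(x)(h):=h(x)$ defines an integrable homomorphism $\iota:\g\to\Lie(G)$ with kernel $\z$.

(b) For every ind-affine group $H$, the map $\pi\mapsto d\pi\circ\iota$ is a bijection from the homomorphisms $G\to H$ to the integrable homomorphisms $\g\to\Lie(H)$.

(c) Differentiation is an isomorphism from the tensor category of rational $G$-modules to the tensor category of integrable $\g$-modules.
\end{Theorem}

\Proof To (a): We have $A_w\subseteq U_w^*$. An element of $\varprojlim A_w$ is therefore a linear function on $\bigcup U_w=U(\g)$, and this function is regular. So $\F[G]=\Reg$, and the restriction maps are surjective.

Next we show that
\begin{equation}\label{comult}
A_{ww'}\subseteq A_w\otimes A_{w'}.
\end{equation}
Let $h$ be regular and fix $w$. For every $w'$ we have $h(u_{ww'})\in R_w\otimes R_{w'}$. Taking coefficients in the second set of variables gives $h(u_wy)\in R_w$ for all $y\in U(\g)$. For $\ell\in R_w^*$ put $h_\ell(y):=\ell(h(u_wy))$. Then
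\[
h_\ell(u_{w'})=(\ell\otimes {\rm id})\bigl(h(u_{ww'})\bigr)\in R_{w'}
\]
for every $w'$. So $h_\ell$ is regular, and the same equation shows $h(u_{ww'})\in R_w\otimes A_{w'}$. Symmetrically $h(u_{ww'})\in A_w\otimes R_{w'}$. This proves (\ref{comult}).

The resulting morphisms $X_w\times X_{w'}\to X_{ww'}$ are compatible with enlarging the words. They define a multiplication on $G$ with $\gamma_w\gamma_{w'}=\gamma_{ww'}$. Tensor products of the $A_w$ embed in those of the $R_w$, so identities can be checked on the points $\gamma_w$. Associativity follows, and the empty word gives the unit. Let $S$ be the antipode of $U(\g)$. Up to the order of the variables, $S(u_w)=u_w^{-1}$ is the series of the inverse word. Hence $h\mapsto h\circ S$ defines a morphism $G\to G$. It is the inversion, because $u_wS(u_w)=S(u_w)u_w=1$.

Define $\iota:U(\g)\to\D_G$ by $\iota(y)(h)=h(y)$. The expansion of $\gamma_w$ is $\iota(u_w)$. Comparing coefficients in $\gamma_w\gamma_{w'}=\gamma_{ww'}$ shows that $\iota$ is multiplicative. Elements of $\g$ are primitive, so they are mapped to derivations at $1$. The points $\gamma_{(e)}$ show that $\iota|_\g$ is integrable. Its kernel is $\z$ by definition.

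To (b): If $\pi$ is a homomorphism, the points $\pi(\gamma_{(e)})$ show that $d\pi\circ\iota$ is integrable. These points are determined by $d\pi\circ\iota$. They determine all $\pi(\gamma_w)$, and thereby $\pi$.

Conversely let $\phi$ be integrable. For a word $w$ set
\begin{equation}\label{gammaw}
\gamma_w^\phi:=(\gamma_{e_1}^\phi)^{\epsilon_1}\cdots(\gamma_{e_p}^\phi)^{\epsilon_p}\in H(R_w).
\end{equation}
Its expansion is $\phi(u_w)$. For $f\in\F[H]$ the linear function $h(y):=\phi(y)(f)$ satisfies $h(u_w)=\gamma_w^\phi(f)\in R_w$ for all $w$. So it is regular, and $A(\gamma_w^\phi)\subseteq A_w$. We obtain compatible morphisms $X_w\to H$. They define $\pi:G\to H$ with $\pi(\gamma_w)=\gamma_w^\phi$. This is a homomorphism by (\ref{gammaw}), and comparing expansions gives $d\pi\circ\iota=\phi$.

To (c): For the objects apply (b) to $GL(V)$. A linear map commutes with $G$ if and only if it commutes with all $u_w$, that is, with $U(\g)$. Tensor products correspond because the $u_w$ are group-like.
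\qed

By (b) the ideal $\z$ lies in the kernel of every integrable homomorphism. In particular it acts trivially on every integrable module.

\section{The ind-variety structure and the Lie algebra}\label{main}
\subsection{Finite generation}
The following lemma is the key step. The use of $\gamma(s)^{-1}\gamma(t)$ is borrowed from Weil's theorem on rational maps to group schemes, see \cite{BLR}, Section 4.4.

\begin{Lemma}\label{nopole}
Let $H$ be an ind-affine group, $k$ an extension field of $\F$, and $\gamma\in H(k((s)))$. If $\gamma^{-1}\partial_s\gamma\in\D_H(k[[s]])$, then $\gamma\in H(k[[s]])$.
\end{Lemma}

\Proof Put $a:=\gamma^{-1}\partial_s\gamma$ and $B:=k[[s,t]][1/st]$, and consider
\[
\psi:=\gamma(s)^{-1}\gamma(t)\in H(B).
\]
The substitution $t=s+r$ embeds $B$ in $k((s))[[r]]$, and maps $k[[s,t]]$ onto $k[[s]][[r]]$. Expand $\psi=\sum\psi_nr^n$ and $a(s+r)=\sum a_nr^n$. Then $\psi_n\in\D_H(k((s)))$ and $a_n\in\D_H(k[[s]])$. We have $\psi_0=1$ and $\partial_r\psi=\psi\,a(s+r)$, that is,
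\[
(n+1)\psi_{n+1}=\sum_{j=0}^n\psi_j\,a_{n-j}.
\]
By induction all $\psi_n$ lie in $\D_H(k[[s]])$. Hence $\psi(f)\in k[[s,t]]$ for every $f\in\F[H]$, and so $\psi\in H(k[[s,t]])$.

It follows that $\gamma(t)=\gamma(s)\psi$ is a point over $k[[s,t]][1/s]$. It is also a point over $k((t))$. The intersection of these two subrings of $B$ is $k[[t]]$.
\qed

\begin{Proposition}\label{fg}
Let $H$ be an ind-affine group, $R$ a finitely generated domain over $\F$, and $\gamma\in H(R)$. Suppose that $\delta\gamma\in\Omega_R\otimes W$ for a finite-dimensional subspace $W\subseteq\Lie(H)$.

(a) The algebra $A(\gamma)$ is finitely generated.

(b) If $\pi:H\to H'$ is a homomorphism of ind-affine groups and $d\pi$ is injective on $W$, then $A(\gamma)$ is a finite module over $A(\pi\gamma)$.
\end{Proposition}

\Proof Let $\pi$ be as in (b). For (a) take $\pi={\rm id}$. Write $\delta\gamma=\sum_j\omega_j\otimes x_j$ with a base $(x_j)$ of $W$. Choose $f_j\in\F[H']$ dual to the linearly independent functionals $d\pi(x_j)$. Then
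\[
\omega_j=\bigl((\pi\gamma)^{-1}d(\pi\gamma)\bigr)(f_j).
\]
Both $\pi\gamma$ and its inverse are points over $A(\pi\gamma)$. Therefore $\omega_j$ is a finite sum $\sum_l a_{jl}\,db_{jl}$ with $a_{jl},b_{jl}\in A(\pi\gamma)$. Let $A_0$ be the algebra generated by these finitely many elements. We have $A_0\subseteq A(\pi\gamma)\subseteq A(\gamma)$, so it suffices to prove that $A(\gamma)$ is a finite $A_0$-module.

Let $K$ be the quotient field of $R$, and let $O$ be a discrete valuation ring of $K$ containing $A_0$. By Cohen's theorem its completion is $k[[s]]$ for a field $k\supseteq\F$. Regard $\gamma$ as a point over $k((s))$. Then
\[
\gamma^{-1}\partial_s\gamma=\sum_{j,l}a_{jl}(\partial_sb_{jl})\otimes x_j\in k[[s]]\otimes W.
\]
Lemma \ref{nopole} gives $A(\gamma)\subseteq K\cap k[[s]]=O$.

The intersection of all these rings $O$ is the integral closure of $A_0$ in $K$. Indeed, if $f\in K$ is not integral over $A_0$, then $1/f$ is a non-unit of the normalization of $A_0[1/f]$. It vanishes along a prime divisor, whose valuation extends to a discrete valuation of the finitely generated field $K$. Finally, the integral closure is a finite $A_0$-module by Noether's finiteness theorem. So is its submodule $A(\gamma)$.
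\qed

\subsection{Tangent spaces at singular points}
\begin{Proposition}\label{tangent}
Let $H$ be an ind-group, $\h$ a subalgebra of $\Lie(H)$, and $X$ a reduced closed subscheme of some $H_i$ with $1\in X$. Let $\theta\in\Omega_{\F[X]}\otimes\Lie(H)$ be the logarithmic derivative of the inclusion $X\to H$. If $\theta$ has coefficients in $\h$ on a dense open subset of $X$, then $T_1X\subseteq\h$.
\end{Proposition}

\Proof We may assume that $\F$ is algebraically closed. By (\ref{cartier}) we regard $U(\h)$ as a subalgebra of $\D_H$. The Poincar\'e-Birkhoff-Witt theorem gives $U(\h)\cap\Lie(H)=\h$.

Suppose that $x\in T_1X\setminus\h$. Choose a linear function $\lambda$ on $\D_H$ which vanishes on $U(\h)$ but not on $x$. Let $\mathfrak m\subseteq\F[X]$ be the ideal of $1$. The restriction of $\lambda$ to $\bigcup_n(\F[X]/\mathfrak m^n)^*$ is a non-zero element $f$ of the maximal ideal of the completed local ring $\widehat O$ of $X$ at $1$.

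By assumption there is a non-zero-divisor $b\in\F[X]$ with $b\theta\in\Omega_{\F[X]}\otimes\h$. The ring $\widehat O$ is flat over $\F[X]$, and it is reduced because $X$ is reduced and of finite type. So $bf$ is not nilpotent in $\widehat O$. Choose a prime ideal of $\widehat O$ which is maximal among those not containing $bf$. The quotient has dimension one, and its normalization is $\F[[s]]$. We get a local homomorphism $\nu:\widehat O\to\F[[s]]$ with $\nu(bf)\neq0$.

Let $\gamma=\sum c_ns^n\in X(\F[[s]])$ be the corresponding arc, where $c_n\in\D_H$ and $c_0=1$. Since $\nu(b)\neq0$, we have $\gamma^{-1}\partial_s\gamma\in\F[[s]]\otimes\h$. Solving this differential equation recursively gives $c_n\in U(\h)$ for all $n$. But then $\nu(f)=\sum\lambda(c_n)s^n=0$, a contradiction.
\qed

\subsection{The integration theorem}
Let $\phi:\g\to\Lie(H)$ be integrable. With the notation (\ref{gammaw}) set
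\[
X_w^\phi:=\Spec A(\gamma_w^\phi),\qquad H_\phi:=\varinjlim X_w^\phi.
\]
Thus $X_w^\phi$ is the closure of the image of the product map $\gamma_w^\phi$. We have $X_w^\phi X_{w'}^\phi\subseteq X_{ww'}^\phi$, and inversion permutes the $X_w^\phi$. So $H_\phi$ is an ind-affine group, and a subgroup of $H$. We do not claim that it is closed in $H$. Note that $G_\iota=G$.

\begin{Theorem}\label{sub}
$H_\phi$ is an ind-group if and only if the quotient $\phi(\g)$ of the adjoint module is an integrable $\g$-module. In this case all $X_w^\phi$ are irreducible affine varieties, and $\Lie(H_\phi)=\phi(\g)$.
\end{Theorem}

\Proof Each $\gamma_e^\phi$ is a point of $H_\phi$. Hence the coefficients of $\phi(\omega_e)=\delta\gamma_e^\phi$ lie in $\Lie(H_\phi)$, and $\phi(\g)\subseteq\Lie(H_\phi)$.

The group-like series $u_e^{\pm1}$ acts on the adjoint module by conjugation. So for $x\in\phi(\g)$ the expansion of $(\gamma_e^\phi)^{\pm1}x(\gamma_e^\phi)^{\mp1}$ has coefficients in $\phi(\g)$. The module $\phi(\g)$ is integrable if and only if
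\begin{equation}\label{adint}
(\gamma_e^\phi)^{\pm1}\,x\,(\gamma_e^\phi)^{\mp1}\in R_e\otimes\phi(\g)
\quad\mbox{for all }e\in E,\ x\in\phi(\g).
\end{equation}
If $H_\phi$ is an ind-group, this holds by (\ref{finrank}).

Now assume (\ref{adint}). By (\ref{rules}) and induction on the length of $w$ we find
\begin{equation}\label{MC}
\delta\gamma_w^\phi\in\Omega_{R_w}\otimes\phi(\g).
\end{equation}
Proposition \ref{fg} (a) shows that the domain $A:=A(\gamma_w^\phi)$ is finitely generated. Therefore $H_\phi$ is an ind-group.

Let $\theta$ be the logarithmic derivative of the inclusion $X_w^\phi\to H_\phi$. Its pullback to $\Spec R_w$ is $\delta\gamma_w^\phi$. In characteristic zero the kernel of $\Omega_A\to\Omega_{R_w}$ is a torsion module. By (\ref{MC}) the form $\theta$ therefore has coefficients in $\phi(\g)$ on a dense open set. Proposition \ref{tangent} gives $T_1X_w^\phi\subseteq\phi(\g)$.
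\qed

The following theorem is the main result of this paper.

\begin{Theorem}\label{Lie3}
Let $\g$ be generated by a set $E$ of one-parameter elements, or of paths, for which the adjoint module is integrable.

(a) $G=G(\g,E)$ is an ind-group, the union of the irreducible affine varieties $X_w$. These are countably many if $E$ is countable.

(b) The ideal $\z$ is central, and $\Lie(G)=\g/\z$. If $\g$ has a faithful integrable module, in particular if its centre is zero, then $\Lie(G)=\g$.

(c) Every integrable homomorphism from $\g$ to the Lie algebra of an ind-affine group $H$ comes from a unique homomorphism $G\to H$. The integrable $\g$-modules are exactly the rational $G$-modules.
\end{Theorem}

\Proof The quotient $\g/\z$ of the adjoint module is integrable. Apply Theorem \ref{sub} to $\iota$. The statements on $\z$ hold because $\z$ kills every integrable module. Part (c) is Theorem \ref{universal}.
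\qed

Neither the integrability of the adjoint module nor the vanishing of $\z$ can be avoided by using another group:

\begin{Corollary}\label{crit}
Let $E$ be any set of paths generating $\g$. There is an ind-group $H$ with an integrable isomorphism $\g\to\Lie(H)$ if and only if the adjoint module is integrable and $\z=0$.
\end{Corollary}

\Proof If $H$ exists, then (\ref{adint}) follows from (\ref{finrank}), and $\z$ lies in the kernel of an isomorphism. For the converse take $H=G$.
\qed

\subsection{The Lie algebras of ind-groups}\label{which}
In this subsection $\F$ is algebraically closed, and no generating set is given in advance.

\begin{Theorem}\label{char}
A Lie algebra is the Lie algebra of an ind-group if and only if it has a generating set of paths for which the adjoint module is integrable and $\z=0$. If the centre is zero, the last condition can be omitted.
\end{Theorem}

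\Proof Let $H$ be an ind-group. By Corollary \ref{crit} we only have to show that the paths $\delta\gamma$, where $\gamma$ runs over the pointed curves $(Y,o)\to(H,1)$, generate $\Lie(H)$. Let $\h$ be the subalgebra which they generate. Every tangent vector at a smooth point $g$ of $H_i$ is the velocity of a smooth curve. Left translation by $g^{-1}$ does not change the logarithmic derivative of this curve. So Proposition \ref{tangent} applies to $X=H_i$, and $\h=\Lie(H)$.
\qed

An ad-locally finite element need not be tangent to an algebraic one-parameter group. For perfect Lie algebras commutators provide enough paths. Commutator curves are used in a similar way in \cite{PZ}, Section 3.

\begin{Theorem}\label{perfect}
Let $\g$ be a perfect Lie algebra with zero centre, generated by ad-locally finite elements. Then $\g$ is the Lie algebra of a connected ind-group. If $\dim\g$ is countable, it is the Lie algebra of a connected affine ind-group in the sense of Shafarevich.
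\end{Theorem}

\Proof Identify $\g$ with the ideal $\ad\g$ of $\Der(\g)$. Let $x\in\g$ be ad-locally finite. Let $\Lambda\subseteq\F$ be the group generated by its eigenvalues, $\g=\bigoplus_{\lambda\in\Lambda}\g_\lambda$ the grading by generalized eigenspaces, and $n$ the locally nilpotent part of $\ad x$. The group scheme $P_x:=\Ga\times\Spec\F[\Lambda]$ acts on $\g$ by automorphisms, through $\exp(tn)$ and the grading. The image of $\Lie(P_x)=\F\times{\rm Hom}(\Lambda,\F)$ contains $x$. Every endomorphism which commutes with $\ad x$ commutes with $P_x$. Let $\Gamma$ be the group of automorphisms generated by all $P_x(\F)$.

We claim that $\Gamma$ acts trivially on $\Der(\g)/\g$. Since $[x,\Der(\g)]\subseteq\g$, each class has a representative $y$ killed by a power of $\ad x$. Then $y$ preserves all $\g_\lambda$. So it commutes with the second factor of $P_x$, and $\exp(tn)\,y\exp(-tn)=\exp(t\ad x)y\in y+\g$. This proves the claim.

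Let $g\in\Gamma$ be a product of elements of $P_{x_1}(\F),\ldots,P_{x_r}(\F)$. Consider
\[
c:P_x\to GL(\g),\qquad c(p):=gpg^{-1}p^{-1}.
\]
Choose a finitely generated subgroup $\Lambda'\subseteq\Lambda$ with $x_1,\ldots,x_r\in\bigoplus_{\lambda\in\Lambda'}\g_\lambda$. The subgroup $\Spec\F[\Lambda/\Lambda']$ of $P_x$ fixes the $x_j$, so it commutes with $g$. Hence $c$ factors through $\Ga\times\Spec\F[\Lambda']\cong\Ga\times\Gm^l$.

On each of these $l+1$ factors, $c$ has the expansion $g\exp(\tau y)g^{-1}\exp(-\tau y)$, where $y\in\Lie(P_x)$ lifts the generator of the factor. By the claim $z:=gyg^{-1}-y$ lies in $\g$. By (\ref{rules}) the logarithmic derivative is $\exp(\tau y)(z)\,d\tau$. Its coefficients span a finite-dimensional subspace of $\g$, because $y$ acts locally finitely. So it is a path in $\g$, for which the adjoint module is integrable. The $l+1$ elements $z$ span the image of the differential of $c$ at $1$, and this image contains $g(x)-x$.

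Let $\mathfrak a$ be the span of the $g(x)-x$ for all $g$ and $x$. It is stable under $\Gamma$, hence under all ad-locally finite elements, so it is an ideal. Modulo $\mathfrak a$ every $P_{x'}$ fixes every $x$. Thus $\g/\mathfrak a$ is abelian, and $\mathfrak a=\g$. Therefore our paths generate $\g$. If $\dim\g$ is countable, countably many of them suffice. Now apply Theorem \ref{Lie3}.
\qed

\section{Coverings}\label{cover}
In this section $\F$ is algebraically closed and the adjoint module is integrable. Let $\phi:\g\to\Lie(H)$ be integrable with kernel $\z$. Let $\pi:G\to H_\phi$ be the corresponding homomorphism, and let $Z$ be its kernel on $G(\F)$. By Theorem \ref{sub} the differential $d\pi$ is bijective.

\begin{Proposition}\label{finite}
The morphisms $X_w\to X_w^\phi$ are finite and surjective. The group $Z$ is central and meets each $X_w$ in a finite set. If $Z=\{1\}$, then $\pi$ is an isomorphism.
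\end{Proposition}

\Proof The morphisms are dominant. They are finite by (\ref{MC}) for $\iota$ and Proposition \ref{fg} (b). In particular $Z\cap X_w$ is finite. For $z\in Z$ the map $g\mapsto gzg^{-1}$ sends the irreducible variety $X_w$ into such a finite set, so it is constant. By translation $\pi$ is injective on all tangent spaces. If $Z=\{1\}$, then $X_w\to X_w^\phi$ is finite, unramified, and injective, hence a closed immersion. It is an isomorphism because it is surjective and $X_w^\phi$ is reduced.
\qed

Now let $\F=\C$. For an ind-group $H$ set $\pi_1(H):=\varinjlim\pi_1(H_i(\C),1)$, using the classical topology. As for a topological group, $\pi_1(H)$ is abelian and its group law is induced by the multiplication of $H$.

\begin{Theorem}\label{pi1}
Let $\F=\C$ and let $E$ be countable.

(a) $\pi_1(G)$ is generated by the images of the groups $\pi_1(Y_e(\C),o_e)$. In particular, $G$ is simply connected if $E=E_{ln}$.

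(b) $Z$ is isomorphic to the cokernel of $\pi_1(G)\to\pi_1(H_\phi)$.
\end{Theorem}

\Proof To (a): It suffices to show that a homomorphism $\chi:\pi_1(G)\to\mathbb Q/\Z$ which kills these images is zero. The group $\pi_1(X_w(\C),1)$ is finitely generated, so $\chi$ has finite image on it. The kernel defines a finite connected pointed covering $X'_w\to X_w$. By the Riemann existence theorem (\cite{SGA}, XII, 5.1), finite coverings of a complex variety are equivalent to finite \'etale morphisms. Thus $X'_w$ is an affine variety, and continuous lifts of morphisms to $X'_w$ are morphisms.

The inclusions, multiplications, and inversions of the $X_w$ lift uniquely to pointed morphisms of the $X'_w$. For $w\leq w'$ the lift identifies $X'_w$ with a connected component of the preimage of $X_w$ in $X'_{w'}$, so it is a closed immersion. The group axioms hold by uniqueness of lifts. We obtain an ind-group $G'=\varinjlim X'_w$ and a homomorphism $q:G'\to G$ with bijective differential.

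By the choice of $\chi$ all morphisms $\gamma_{(e)}$ lift to $G'$. Hence $(dq)^{-1}\circ\iota$ is integrable. Theorem \ref{universal} gives $\sigma:G\to G'$ with $q\sigma={\rm id}$. Since $\chi q_*=0$, we get $\chi=0$.

To (b): We first show that $\pi$ has continuous local sections over $X_w^\phi(\C)$, each with values in some $X_{w'}(\C)$. Let $h\in X_w^\phi(\C)$, and let $g_1,\ldots,g_r$ be the points of $X_w$ above $h$. Consider the variety
\[
X':=\bigcup_{j=1}^r g_1g_j^{-1}X_w.
\]
The map $\pi:X'\to X_w^\phi$ is injective on the tangent space at $g_1$. So it maps a neighbourhood of $g_1$ homeomorphically onto its image. This image contains the images of neighbourhoods of all $g_j$ in $X_w$. Since $X_w\to X_w^\phi$ is proper and surjective, it contains a neighbourhood of $h$. This gives the section.

Two local sections differ by a continuous map into some finite set $Z\cap X_{w'}$, that is, by a locally constant map. So the local sections form a $Z$-torsor over $X_w^\phi(\C)$, compatibly with enlarging $w$. Its monodromy is a homomorphism $\pi_1(H_\phi)\to Z$, which sends a loop to the end point of its lift starting at $1$. It is surjective because every $X_w(\C)$ is path connected. Its kernel consists of the classes of loops which lift to loops in $G$.
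\qed

\begin{Corollary}\label{Lie2}
Let $H$ be a complex ind-group, and let $E=E_{ln}\subseteq\Lie(H)$ consist of the generators of countably many homomorphisms $\Ga\to H$. Suppose that every point of $H$ lies in the Zariski closure of a finite product of their images. Then $E$ generates $\Lie(H)$, and the simply connected ind-group $G(\Lie(H),E)$ maps onto $H$ with kernel $\pi_1(H)$.

If $H$ is simply connected, this map is an isomorphism. Every homomorphism or representation of $\Lie(H)$ which is integrable on $E$ then comes from $H$.
\end{Corollary}

\Proof Let $\g$ be the subalgebra generated by $E$, and $\phi$ its inclusion. An irreducible complex variety is not a countable union of proper closed subsets. So every $H_i$ lies in some $X_w^\phi$, and $H=H_\phi$. By Theorem \ref{sub} the adjoint module of $\g$ is integrable and $\g=\Lie(H)$. Apply Theorem \ref{pi1}, Proposition \ref{finite}, and Theorem \ref{universal}.
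\qed

\section{Integrable representations and examples}\label{ex}
\subsection{The Tannaka monoid}
Let $E=E_{ln}\cup E_d$. The Tannaka monoid $M_{rr}$ of \cite{M2}, Subsection 3.1, consists of the tensor endomorphisms of the forgetful functor on integrable modules. Let $V$ be the direct sum of all integrable cyclic modules $U(\g)/J$. Then $M_{rr}\subseteq\End(V)$. Denote by $V_e\subseteq M_{rr}$ the one-parameter group of $e\in E$.

\begin{Corollary}
Let $\F$ be algebraically closed. Suppose that the adjoint module is integrable and that $V$ is faithful. Then the closures in $GL(V)$ of the sets $V_{e_1}\cdots V_{e_p}$ are finite-dimensional affine varieties contained in $M_{rr}$. Their union is an ind-group with Lie algebra $\g$, whose rational modules are exactly the integrable $\g$-modules.
\end{Corollary}

\Proof The union is $GL(V)_\phi$ for $\phi:\g\to\End(V)$, so Theorem \ref{sub} applies. By Proposition \ref{finite} its points come from $G(\F)$, which acts by tensor automorphisms by Theorem \ref{universal} (c). Every integrable module is a quotient of a sum of copies of $V$. A $\g$-submodule of such a sum is stable under all $\gamma_w^\phi$, hence under $GL(V)_\phi$. So every integrable module is rational. The converse follows by restriction to the $V_e$.
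\qed

The whole monoid can have a larger Lie algebra. Let $\g$ be the abelian Lie algebra spanned by $E=E_d=\Z^\N$ in $\F^\N$. A cyclic integrable module is a reduced quotient algebra of $U(\g)$, whose points are homomorphisms $\Z^\N\to\Z$. By Specker's theorem \cite{Sp} these are given by finitely supported integer sequences. Every element of $\Z^\N$ is bounded on this set of points, which forces the set to be finite. So the integrable modules are the $\Z^{(\N)}$-graded spaces. It follows that $M_{rr}=(\F^\times)^\N$ and $\Lie(M_{rr})=\F^\N$. The sequence $(1/n)_{n\geq1}$ is not contained in $\g=\Lie(G)$.

\subsection{Example: Kac-Moody algebras and their relatives}
Theorem \ref{Lie3} applies to all Kac-Moody algebras, with the Chevalley generators and a coweight lattice as $E$. It applies equally to Slodowy's generalized intersection matrix algebras \cite{Sl}, to Lie algebras graded by finite root systems, and to the cores of extended affine Lie algebras. In each case the generators are integrable on the adjoint module by the defining relations or axioms.

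The ideal $\z$ can be non-zero, even if $\g$ is perfect and $E=E_{ln}$ is finite. Let $\mathfrak a$ be the derived complex Kac-Moody algebra of type $A_1^{(1)}$, with central element $c=h_0+h_1$. Let $c',c''$ be the two copies of $c$ in $\mathfrak a\oplus\mathfrak a$. Set
\[
\g:=(\mathfrak a\oplus\mathfrak a)/\C(c'-\sqrt2\,c''),
\]
and let $E$ consist of the eight Chevalley generators. By Corollary \ref{Lie2} for $SL_2$, the four simple coroots integrate to homomorphisms $\Gm\to G$. So for $h\in\Reg$ the series $h(\exp(\tau c'))$ and $h(\exp(\tau c''))$ are Laurent polynomials in $\exp(\tau)$. Since $c'=\sqrt2\,c''$, the first is also a Laurent polynomial in $\exp(\sqrt2\,\tau)$. It is therefore constant, and $0\neq c'\in\z$.

\subsection{Example: Divergence-free vector fields}\label{vf}
Let $n\geq2$, and let $\g$ be the Lie algebra of divergence-free derivations of $\C[x_1,\ldots,x_n]$. Let $E=E_{ln}$ consist of the derivations $m\,\partial_i$, where $m$ is a monomial not involving $x_i$. The homogeneous components of $\g$ are irreducible $\mathfrak{sl}_n$-modules, and each of them meets $E$. So $E$ generates $\g$. The adjoint module is integrable.

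Let $T_n:=H_\phi$ for the action $\phi$ of $\g$ on the polynomial ring. Its points are the automorphisms which are limits of products of a fixed sequence of elementary one-parameter groups.

\begin{Theorem}\label{tame}
$G(\g,E)=T_n$. Thus a $\g$-module is a rational $T_n$-module if and only if all $m\,\partial_i$ in $E$ act locally nilpotently. For $n=2$, $T_2$ is the ind-group of all plane automorphisms of Jacobian $1$. The group $T_3$ contains wild automorphisms.
\end{Theorem}

\Proof By Corollary \ref{Lie2} we have to show that $T_n$ is simply connected. Write automorphisms as polynomial maps. The homotopy $g\mapsto g-s\,g(0)$, $0\leq s\leq1$, moves a loop into the stabilizer of the origin. Then apply $g(x)\mapsto s^{-1}g(sx)$, with $s$ going from $1$ to $0$. This stays in the same $X_w^\phi$, because $X_w^\phi$ is closed and conjugation by a homothety only rescales the elements of $E$. We arrive at a loop in the simply connected subgroup $SL_n(\C)$.

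The statement on $T_2$ follows from Jung's theorem that all plane automorphisms are tame. Edo and Poloni \cite{EP} constructed algebraic one-parameter families of tame automorphisms of $\C^3$ with a wild limit. We may normalize their Jacobians to $1$. Some $X_w^\phi$ contains uncountably many members of such a family, and therefore contains the limit.
\qed

\subsection{Kac's conjecture on differentiable modules}
Let $\g$ be a complex Lie algebra generated by ad-locally finite elements. Kac's group is generated by the exponentials of all these elements, acting on all modules on which they are locally finite. A module of this group is {\it differentiable} if each of the one-parameter groups acts locally finitely and analytically. Kac conjectured in \cite{K}, \S1.5, that their derivatives then define an action of $\g$. Assumption RR2 of \cite{M2} is the corresponding statement for the group generated by the $V_e$, $e\in E$, and for actions which are rational on each $V_e$.

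Our counterexample rests on two known facts. The automorphisms of the Weyl algebra and the plane automorphisms of Jacobian $1$ form isomorphic abstract groups \cite{ML}, and the Poisson bracket cannot be quantized exactly \cite{Gr}. That the two groups have different Lie algebras was observed in \cite{BW} and \cite{BK}.

\begin{Theorem}
Kac's conjecture is false for the Lie algebra $\g$ of divergence-free polynomial vector fields on $\C^2$. Assumption RR2 fails for $\g$ and the set $E$ of Subsection \ref{vf}.
\end{Theorem}

\Proof Let $P=\C[x,y]$ with the Poisson bracket $\{x,y\}=1$. Then $\g=P/\C$, and up to scalars $E$ consists of the $x^k$ and $y^k$, $k\geq1$. An ad-locally finite element of $\g$ is locally finite on $P$. So both abstract groups act on $P$, and map to the group $\Gamma$ of automorphisms of $P$ of Jacobian $1$.

By the theorem of Jung and van der Kulk, $\Gamma$ is the amalgamated product of its affine and its triangular subgroup over their intersection. Both subgroups act, by the same formulas as on $P$, on the Weyl algebra $\mathcal A$ with generators $X,Y$ and relation $[X,Y]=1$. We get an action $\rho$ of $\Gamma$ on $\mathcal A$.

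The one-parameter group of a locally finite derivation of $P$ has bounded degree. The degree of a reduced word in the amalgam is the product of the degrees of its factors (\cite{FM}, Theorem 2.1). So this group has bounded length, and fixes a vertex of the Bass-Serre tree. It is therefore conjugate into the affine group or into a group of triangular automorphisms of bounded degree. These are algebraic groups which act rationally on $\mathcal A$. Hence $\mathcal A$ is differentiable in the sense of Kac. The groups of $x^k$ and $y^k$ act by $\exp(t\ad X^k)$ and $\exp(t\ad Y^k)$, so $\mathcal A$ is also differentiable in the sense of \cite{M2}.

Suppose that the derivatives extend to a representation $d\rho$ of $\g$. Let $\sigma:P\to\mathcal A$ be the symmetrization map. It satisfies $[Y^2,\sigma(f)]=\sigma(\{y^2,f\})$. So the linear space of all $f$ with $d\rho(f)=\ad\sigma(f)$ is stable under $\{y^2,\cdot\}$. It contains all $x^k$, and therefore equals $P$. It follows that $[\sigma(f),\sigma(g)]-\sigma(\{f,g\})$ is central in $\mathcal A$ for all $f,g\in P$. But with $Y=-\partial$, where $\partial=d/dX$, we find
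\begin{align*}
[X^4,Y^3]&=12X^3\partial^2+36X^2\partial+24X,\\
\sigma(\{x^4,y^3\})=12\,\sigma(x^3y^2)&=12X^3\partial^2+36X^2\partial+18X.
\end{align*}
The difference $6X$ is not central.
\qed

By Theorem \ref{tame} the integrable modules of this Lie algebra are exactly the modules which are rational for the ind-group structure of $\Gamma$. The ind-variety structure in Theorem \ref{Lie3} therefore cannot be replaced by the abstract group together with its one-parameter subgroups.

\end{document}
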